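\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}

\title{\textbf{The Critical Penalty of the Shrinkage Likelihood Ratio Test for High-Dimensional Subgroup Analysis}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shrinkage likelihood ratio test of Takeishi (2023) looks for a subgroup with a differential treatment effect in a logistic-normal mixture model with $d$ classification covariates. It puts an $L_1$ penalty of level $p$ on the parameter that is unidentified under the null hypothesis. Its null limit is known to be half chi-square when $p\gg n^{7/8}(\log n)^{1/4}(\log d)^{1/2}$ and $\log d=o(n^{1/4})$. We determine how small the penalty can be. For a trial with a control arm, the critical order is $(nd)^{1/4}$ if $d\le n$ and $\{n\log(ed/n)\}^{1/2}$ if $d>n$. Above this order the half chi-square limit holds for arbitrarily dependent sub-Gaussian covariates, with no restriction on $d$. Below it the limit already fails for independent Gaussian covariates. For such covariates and $1\ll d\ll n$, we find the exact constant at which the asymptotic size jumps from the nominal level to one. We also treat designs without a control arm, and show that a nearly critical penalty detects subgroup effects at almost the parametric rate when $d$ is fixed.
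\end{abstract}

\section{Introduction}

A search through many patient characteristics will usually turn up a group of patients who appear to respond differently to a treatment. Before such a group is reported, one should test whether any subgroup exists. Shen and He (2015) formulate this test in a logistic-normal mixture model, and Fan, Song and Lu (2017) do so in a change-plane model. In both models the parameter that defines the subgroup disappears under the null hypothesis. Likelihood ratio statistics then typically converge to suprema of stochastic processes; see Ekvall et al.\ (2026) for a recent general treatment.

Penalizing the unidentified parameter can restore a simple limit. This idea goes back to Chen, Chen and Kalbfleisch (2001), and Yoshida and Yoshida (2023) develop it for general models of fixed dimension. Takeishi (2023) carries it to a classification parameter of growing dimension $d$. His shrinkage likelihood ratio test statistic ($SLRT$) uses an $L_1$ penalty of level $p$, and he derives a half chi-square null limit when
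\begin{equation}\label{old}
p\gg n^{7/8}(\log n)^{1/4}(\log d)^{1/2},\qquad \log d=o(n^{1/4}).
\end{equation}
To our knowledge, this is the best available condition. It leaves two questions open. First, a heavy penalty costs power, and it is not known how much of \eqref{old} is needed. Second, nothing has been proved about the test under the alternative.

This study shows that, in a trial with a control arm, the critical order of the penalty is
\[
(nd)^{1/4}\quad\text{for }d\le n,\qquad\qquad \sqrt{n\log(ed/n)}\quad\text{for }d>n.
\]
We prove sufficiency for every $d$ and every sub-Gaussian design, and necessity for every $d$ in the standard Gaussian design. In that design we also obtain the exact critical constant when $1\ll d\ll n$. If the treatment is coded as $\pm1$, the order $(nd)^{1/4}$ is replaced by $n^{3/8}d^{1/8}$. Finally, we give a power guarantee that shows what the smaller penalty gains.

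The $L_1$ penalty has also been analyzed for estimation in mixture regressions (St\"adler, B\"uhlmann and van de Geer, 2010) and in mixtures of experts (Nguyen et al., 2020). Those works prove oracle inequalities and do not concern the null law of a likelihood ratio. Our main argument builds on Barron et al.\ (2008), who combine a Hellinger-affinity bound with Maurey-type random rounding of the parameter. Plain rounding produces too large a bias when $d\ll n$, so we introduce a bias-corrected version. We also use Gluskin's (1989) way of applying \v{S}id\'ak's inequality to intersections of slabs.

Section 2 describes the model and the test. Section 3 states the assumptions and the results, and Section 4 concludes. Appendix A proves the propositions, using lemmas that are proved in Appendix B.

\section{Methodology}

We observe $n$ i.i.d.\ copies of $(Y,W)$, where $W=(X',D,Z')'$ and
\[
Y=X'\alpha+D(\beta+\delta\lambda)+\ve,\qquad \PP(\delta=1\mid W)=\pi(Z'\gamma),\qquad \pi(x):=\frac{e^x}{1+e^x}.
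\]
Here $D\in\mathbb R$ is the treatment, $\delta\in\{0,1\}$ is the latent subgroup indicator, and $\ve\sim N(0,\sigma^2)$ is independent of $(W,\delta)$. The law of $U:=(X',D)'$ is fixed. The classification covariates $Z\in\mathbb R^d$ and their dimension $d\ge1$ may change with $n$. The hypotheses are $H_0:\lambda=0$ and $H_a:\lambda>0$.

Let $\theta=(\alpha',\beta,\lambda,\sigma^2)'$, and let $\phi_\sigma$ be the $N(0,\sigma^2)$ density. The log-likelihood is $l_n(\theta,\gamma)=\sum_i\log f(Y_i|W_i;\theta,\gamma)$, where
\[
f(Y|W;\theta,\gamma)=\pi(Z'\gamma)\phi_\sigma(Y-X'\alpha-D(\beta+\lambda))+(1-\pi(Z'\gamma))\phi_\sigma(Y-X'\alpha-D\beta).
\]
For $p=p_n>0$, let $(\hat\theta^*,\hat\gamma^*)$ be any global maximizer of $l_n(\theta,\gamma)-p\|\gamma\|_1$ over $\Theta\times\mathbb R^d$. Let $\hat\theta_0$ be the MLE under $\lambda=0$. Takeishi's statistic and its benchmark with $\gamma$ fixed at zero are
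\[
SLRT:=2\{l_n(\hat\theta^*,\hat\gamma^*)-l_n(\hat\theta_0,0)\},\qquad LRT_0:=2\{\sup_{\theta\in\Theta} l_n(\theta,0)-l_n(\hat\theta_0,0)\}.
\]

The following heuristic, for $D\in\{0,1\}$ and $d\le n$, explains the threshold. Under $H_0$, fitting $\lambda>0$ costs about $n\lambda^4$ in log-likelihood, because it makes the two arms differ in variance. In return, $\gamma$ moves the conditional mean by about $\lambda DZ'\gamma/4$. Maximizing over $\gamma$ is therefore a lasso problem with effective penalty $4p/\lambda$. Once $p/\lambda$ falls to the order $\sqrt n$, this lasso fits noise and gains about $d$. Gain and cost balance at $\lambda\asymp(d/n)^{1/4}$ and $p\asymp(nd)^{1/4}$.

We use the following notation. The subscript $0$ on a parameter marks its true value. The Euclidean and operator norms are $\|\cdot\|$ and $\|\cdot\|_{\op}$, and $\|a\|_{n,r}:=(n^{-1}\sum_i|a_i|^r)^{1/r}$ for $a\in\mathbb R^n$. We write $a_+=a\vee0$, and $N$ denotes a standard normal variable. Thus $N_+^2$ has the half chi-square distribution $\chi_0^2/2+\chi_1^2/2$. Positive constants $c,C$ do not depend on $(n,d,p)$ and may change from line to line. ``With probability approaching one'' is abbreviated to w.p.a.1.

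\section{Theory}

We first state the assumptions and define the critical order. We then prove that it is sufficient (Proposition \ref{upper}) and necessary (Proposition \ref{lower}), find the exact constant (Proposition \ref{constant}), and turn to power (Proposition \ref{power}). The null hypothesis is assumed except in Section 3.4.

\subsection{Assumptions}

\begin{assumption}\label{par}
$\Theta=\Theta^\alpha\times\Theta^\beta\times[0,u_\lambda]\times(0,\infty)$, where $0<u_\lambda<\infty$ and $\Theta^\alpha\times\Theta^\beta$ is compact and convex with $(\alpha_0',\beta_0)'$ in its interior.
\end{assumption}

\begin{assumption}\label{cov}
(a) $\E\|U\|^{10}<\infty$. (b) $\E[UU']$ is positive definite. (c) $\PP(|Z_{(j)}|>r)\le Ce^{-cr^2}$ for all $r>0$, all $n$ and every coordinate $Z_{(j)}$ of $Z$. (d) $D$ is bounded.
\end{assumption}

These are Assumptions 1 and 2 of Takeishi (2023) without the requirement $\Var(D)>0$. Note that (b) implies $\E[D^2]>0$. The next assumption is used only for sharpness.

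\begin{assumption}\label{gauss}
$Z\sim N(0,I_d)$, and $Z$ is independent of $U$.
\end{assumption}

The threshold depends on whether a subgroup effect shows up in the conditional variance. Set $k:=2$ if
\begin{equation}\label{control}
\PP(D=0)>0,\qquad\text{or}\qquad \Var(D^2\mid Z)\ge c\ \text{ almost surely for all }n,
\end{equation}
and set $k:=4$ otherwise. The first alternative in \eqref{control} says that there is a control arm. The second covers randomized doses. Define
\begin{equation}\label{omega}
\omega:=\begin{cases}\sqrt n\,(d/n)^{1/(2k)},& d\le n,\\[2pt] \sqrt{n\log(ed/n)},& d>n.\end{cases}
\end{equation}
We also set $k_0:=2$ if $\Var(D^2)>0$ and $k_0:=4$ otherwise. Then $k_0\le k$, with equality if $D$ is independent of $Z$.

\subsection{Asymptotic Null Distribution of $SLRT$}

\begin{proposition}\label{upper}
Under Assumptions \ref{par} and \ref{cov}, there is a constant $C^*$ with the following property. If $p\ge C^*\omega$ and $d\vee(p/\omega)\to\infty$, then $\PP(\hat\gamma^*=0)\to1$ and
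\[
SLRT\to_d\chi_0^2/2+\chi_1^2/2.
\]
In particular, these conclusions hold for every sequence $d$ if $p/\omega\to\infty$.
\end{proposition}

Since $\omega\le C\sqrt{n\log(2d)}$, condition \eqref{old} implies $p/\omega\to\infty$. Proposition \ref{upper} thus contains the limit theorem of Takeishi (2023, Proposition 3(b)). For fixed $d$ and a control arm, it lowers the exponent of $n$ from $7/8$ to $1/4$. It also removes the bound on $d$, and it shows that $\hat\gamma^*$ is exactly zero w.p.a.1.

The case $k_0=4$ needs separate treatment. The score for $\lambda^2$ is proportional to $D^2(\ve^2/\sigma_0^2-1)$. The score vector in Takeishi (2023) has $D$ in place of $D^2$, which makes no difference for a 0/1 treatment. For $D=\pm1$, however, this score is collinear with the score for $\sigma^2$, and the local parameter is $\lambda^4$, as in homoscedastic normal mixtures (Chen and Chen, 2003). Our proof covers both cases.

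\subsection{Sharpness of the Condition on $p$}

\begin{proposition}\label{lower}
Let Assumptions \ref{par}--\ref{gauss} hold.

(a) There are $c^*,c>0$ such that $\PP(SLRT\ge c(d\wedge n))\to1$ whenever $d\to\infty$ and $p\le c^*\omega$.

(b) If $d$ is bounded and $p=O(\omega)$, then $\liminf_n\PP(SLRT>z)>\PP(N_+^2>z)$ for every $z>0$.
\end{proposition}

Hence $\omega$ is the critical order in the Gaussian design for every $d$ and every admissible law of $D$. For bounded $d$, the half chi-square limit holds if and only if $p/\omega\to\infty$. Proposition \ref{lower} remains true if an intercept is added to $Z$, because its proof only bounds the maximized penalized likelihood from below.

When $1\ll d\ll n$, the gap between $c^*$ and $C^*$ can be closed. Put
\[
\Psi(T):=\E[(|N|-T)_+^2],\qquad M_k:=\max_{T>0}T^{2k}\Psi(T),\qquad
\kappa^*:=\begin{cases}\left(\dfrac{M_2\,(\E[D^2])^2}{8\Var(D^2)}\right)^{1/4},&k=2,\\[12pt] (3M_4/128)^{1/8},&k=4.\end{cases}
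\]

\begin{proposition}\label{constant}
Let Assumptions \ref{par}--\ref{gauss} hold, and suppose that $d\to\infty$ and $d=o(n)$.

(a) If $\liminf p/\omega>\kappa^*$, then $\PP(\hat\gamma^*=0)\to1$ and $SLRT\to_d\chi_0^2/2+\chi_1^2/2$.

(b) If $\limsup p/\omega<\kappa^*$, then $\PP(SLRT\ge cd)\to1$ for some $c>0$.
\end{proposition}

Numerically, $M_2\approx0.232$ and $M_4\approx3.7$. In a balanced trial with $D\in\{0,1\}$, the asymptotic size therefore jumps from the nominal level to one as $p$ falls through approximately $0.41\,(nd)^{1/4}$. The constant involves neither $\theta_0$ nor the law of $X$.

\subsection{Power}

Let $\tilde D$ be the residual from the population linear regression of $D\delta$ on $U$. The next result assumes that at least one treatment-covariate interaction is correlated with $\tilde D$. It does not require $\gamma_0$ to be sparse.

\begin{proposition}\label{power}
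Let Assumptions \ref{par} and \ref{cov} hold. Suppose that $(\alpha_0,\beta_0,\sigma_0^2)$ is fixed, $\lambda_0=\lambda_n\to0$, and $\gamma_0$ may depend on $n$. If $\liminf_n\max_j|\E[\tilde DDZ_{(j)}]|>0$ and
\[
\lambda_n\gg n^{-1/2}\vee(p/n)^{k_0/(k_0+1)},
\]
then $SLRT\to_p\infty$.
\end{proposition}

Consider a trial with a control arm. If $d\to\infty$, $d\le n$ and $p=C^*\omega$, the test has the correct asymptotic size and detects $\lambda_n\gg d^{1/6}n^{-1/2}$. If $d$ is fixed, it detects $\lambda_n\gg(p/\omega)^{2/3}n^{-1/2}$, where $p/\omega$ may diverge arbitrarily slowly. No test detects $\lambda_n=o(n^{-1/2})$, since the Kullback--Leibler divergence from the null is $O(n\lambda_n^2)$. For a penalty obeying \eqref{old}, the guarantee of Proposition \ref{power} would require $\lambda_n\gg n^{-1/12}$.

\section{Conclusion}

We have identified the smallest order of penalty that gives the shrinkage likelihood ratio test its half chi-square null limit, over the whole range of dimensions. For Gaussian covariates with $1\ll d\ll n$, we have also found the critical constant.

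Three questions remain. First, we do not know the exact constant when $d$ is of order $n$ or larger. Second, particular designs, such as strongly correlated ones or those with $k_0<k$, may tolerate a penalty below $\omega$. Third, the results are asymptotic, and we have not examined by simulation how large a margin above $\kappa^*\omega$ is advisable in small samples.

\appendix
\section{Proofs}

Dividing $Y$ by $\sigma_0$, and rescaling $\Theta$ accordingly, changes neither $\hat\gamma^*$ nor $SLRT$. We therefore take $\sigma_0=1$. By passing to subsequences, we may treat different ranges of $d$ separately. A hat denotes evaluation at $(\hat\theta^*,\hat\gamma^*)$. Put $L:=\log n$ and $\lambda_*:=((d\wedge n)/n)^{1/(2k)}$. Extending the reparameterization of Takeishi (2023), which follows Kasahara and Shimotsu (2015), define
\begin{gather*}
\Delta:=(\alpha'-\alpha_0',\ \beta+\lambda/2-\beta_0)',\qquad V:=\sigma^2+\lambda^2\E[D^2]/4,\\
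t=(t_\Delta',t_V,\tau)':=\sqrt n\,(\Delta',V-1,\lambda^{k_0})',\\
u_i:=U_i'\Delta,\qquad a_i:=\lambda D_i/2,\qquad s_i:=a_i/\sigma^2,\qquad x_i:=s_i(\ve_i-u_i),\\
w_i:=Z_i'\gamma/2,\qquad h_i:=\tanh w_i=2\pi(Z_i'\gamma)-1,\qquad v_i:=1-h_i^2.
\end{gather*}
Let $\ell_n(\theta,\gamma):=l_n(\theta,\gamma)-l_n(\theta_0,0)$ and $\ell_n^*:=\ell_n-p\|\gamma\|_1$. The density equals $\phi_\sigma(\ve-u)e^{-a^2/(2\sigma^2)}(\cosh x+h\sinh x)$, so
\begin{equation}\label{G}
\ell_n(\theta,\gamma)=\ell_n(\theta,0)+\sum_iG(w_i,x_i),\qquad G(w,x):=\log(1+\tanh w\tanh x).
\end{equation}
Equivalently, $G=\log\{\cosh(w+x)/(\cosh w\cosh x)\}$. Hence $\partial_wG=\tanh(w+x)-\tanh w$ and $|G|\le|wx|$. By definition of the maximizer,
\begin{equation}\label{basic}
\ell_n^*(\hat\theta^*,\hat\gamma^*)\ge0,\qquad SLRT\ge2\sup\ell_n^*-2\ell_n(\hat\theta_0,0)\ge LRT_0.
\end{equation}
We measure distance from the null by
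\[
K_i:=\{1\wedge(u_i+a_ih_i)^2\}+(\sigma^2+a_i^2v_i-1)^2+a_i^{2k}v_i^2,\qquad K:=\sum_iK_i,\qquad \rho:=K+p\|\gamma\|_1.
\]

Let $\bU$, $\bZ$ and $\tilde\bZ$ be the matrices with rows $U_i'$, $Z_i'$ and $D_iZ_i'$, and let $\bZ_j$ be column $j$ of $\bZ$. Union bounds with Bernstein's inequality, Rosenthal's inequality and Assumption \ref{cov}(c), respectively, show that w.p.a.1
\begin{equation}\label{design}
\begin{gathered}
\max_j\|\bZ_j\|_{n,2}^2\le C\Big(1+\frac{\log d}n\Big),\qquad \max_j\|\bZ_j\|_{n,8}\le C\ \text{ if }d\le n^2,\\
\max_{i,j}|Z_{ij}|\le C\sqrt{\log(nd)}.
\end{gathered}
\end{equation}
We use these bounds, and the law of large numbers for fixed functions of $(U,\ve)$, without further mention.

As in Lemma 1 of Takeishi (2023), $\Theta$ may be taken compact. Indeed, the uniform law of large numbers gives $\inf_\theta n^{-1}\sum_i\min_\pm(\ve_i-u_i\pm a_i)^2\ge c$ w.p.a.1. Then $n^{-1}\ell_n\le C-\log\sigma-c/\sigma^2$ for all $(\theta,\gamma)$. So w.p.a.1 a maximizer exists, its variance lies in a fixed compact subset of $(0,\infty)$, and $\hat\rho\le Cn$. From now on $\sigma^2$ is restricted to such a set.

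\begin{proof}[Proof of Proposition \ref{upper}]
If $\hat\gamma^*\ne0$, the first-order condition gives $\|\nabla_\gamma\ell_n(\hat\theta^*,\hat\gamma^*)\|_\infty\ge p$. When $\log d>n$, the bound $|\partial_wG|\le2$ yields
\[
\|\nabla_\gamma\ell_n\|_\infty\le n\max_j\|\bZ_j\|_{n,2}\le C\sqrt{n\log d}\le C\omega,
\]
so $\hat\gamma^*=0$ w.p.a.1 if $C^*$ is large. When $\log d\le n$, Lemma \ref{localize}(a) gives $\hat\rho\le CL$ w.p.a.1, and Lemma \ref{zero} again gives $\hat\gamma^*=0$ w.p.a.1. On this event $SLRT=LRT_0$, and Lemma \ref{benchmark} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Here $k=k_0$.

\underline{(a)}. Let $m:=d\wedge n$, and fix a small $\epsilon>0$. The constants below do not depend on $\epsilon$. Take $\Delta=0$, $V=1$ and $\lambda=\epsilon\lambda_*$. Since $\tau^2=\epsilon^{2k}m\to\infty$, Lemma \ref{benchmark} gives $\ell_n(\theta,0)\ge-C\epsilon^4m$ w.p.a.1.

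Put $z_i:=\tanh x_i$, $\bar z:=z/\|z\|$ and $\xi_j:=\bZ_j'\bar z$. Given $(U_i,\ve_i)_{i\le n}$, the $\xi_j$ are i.i.d.\ $N(0,1)$. Form $m$ disjoint blocks of $\lfloor d/m\rfloor$ coordinates, and select from each block the coordinate with the largest $|\xi_j|$. Each block maximum has mean at least $c\sqrt{\log(ed/m)}$ and variance at most one. Their sum $\Xi$ therefore exceeds $cm\sqrt{\log(ed/m)}$ w.p.a.1.

For a number $A>0$, set $\gamma_j=2Am^{-1/2}\sgn\xi_j$ on the selected coordinates and $\gamma_j=0$ elsewhere. The vectors $(I-\bar z\bar z')\bZ_j$ are conditionally independent of the $\xi_j$. Hence, on an enlarged probability space,
\[
w=A\zeta+A(m^{-1/2}\Xi-\bar z'\zeta)\bar z,
\]
where $\zeta\sim N(0,I_n)$ is independent of $(U_i,\ve_i)_{i\le n}$. Since $\|z\|\le C\lambda\sqrt n$ w.p.a.1, we have $w_i=A\zeta_i+\tilde Bz_i$ with
\[
\tilde B\ge B:=c_1A\sqrt{m\log(ed/m)}\big/(\lambda\sqrt n)\qquad\text{w.p.a.1}
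\]
for a constant $c_1>0$. Choose $A$ so that $B=\epsilon(m/n)^{1-1/k}$. Then
\[
n\lambda^2B=\epsilon^3m,\qquad A^2\le C\epsilon^3B,\qquad \|\gamma\|_1\le C\epsilon^2m/\omega.
\]

The derivative $\partial_wG$ has the sign of $x$, so $G(w_i,x_i)\ge G_i:=G(A\zeta_i+Bz_i,x_i)$ when $\tilde B\ge B$. The $G_i$ are i.i.d. From $\log(1+r)\ge r-r^2/(1+r)$ and $1-|\tanh x|\ge e^{-2|x|}$, we get
\[
G_i\ge z_i\tanh(A\zeta_i+Bz_i)-(A\zeta_i+Bz_i)^2x_i^2e^{2|x_i|}.
\]
For $A\le1$, the map $r\mapsto\E\tanh(AN+r)$ is odd and has derivative at least $c$ on $[-1,1]$. Also $\E z_i^2\ge c\lambda^2$. Thus, for small $\epsilon$,
\[
\E G_i\ge cB\lambda^2-C(A^2+B^2)\lambda^2\ge cB\lambda^2/2 .
\]
Moreover $\E G_i^2\le CB\lambda^2$, because $|G|\le|wx|$. Chebyshev's inequality gives $\sum_iG_i\ge c\epsilon^3m$ w.p.a.1. Consequently,
\[
\sup\ell_n^*\ge m(c\epsilon^3-C\epsilon^4-C\epsilon^2p/\omega)\qquad\text{w.p.a.1}.
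\]
Choose $\epsilon$ and then $c^*$ small. The claim follows from \eqref{basic} and $\ell_n(\hat\theta_0,0)=O_p(1)$.

\underline{(b)}. We use the notation of Lemmas \ref{benchmark} and \ref{expansion}. Take $\tau=1$, $t_\Delta=\E[UU']^{-1}S_\Delta$ and $t_V=2S_V$. The effective penalty $T$ in \eqref{lasso} is then at most a constant $\bar T$. Take $b_1=\sgn(\xi_1)(|\xi_1|-T)_+$, and $b_j=0$ for $j>1$. This point lies in $\mathcal T_A(1)$ w.p.a.1. The two lemmas and \eqref{basic} give
\[
SLRT\ge\max\big\{(S_\lambda)_+^2/\mathcal I,\ 2S_\lambda-\mathcal I+(|\xi_1|-\bar T)_+^2\big\}+o_p(1).
\]
By the central limit theorem, $(S_\lambda/\sqrt{\mathcal I},\xi_1)\to_d N(0,I_2)$. In the limit, the first entry of the maximum has the law of $N_+^2$. With positive probability it is below $z$ while the second entry is above $z$. This proves the strict inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{constant}]
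Let $\kappa:=p/\omega$, and use the notation of Lemmas \ref{benchmark} and \ref{expansion}. Given $(D_i,\ve_i)_{i\le n}$, the $\xi_j$ are i.i.d.\ centered normal, with a variance that tends to one in probability. By the law of large numbers and monotonicity in $T$,
\begin{equation}\label{gain}
\max_b\{2\xi'b-\|b\|^2-2T\|b\|_1\}=\sum_j(|\xi_j|-T)_+^2=d\,\Psi(T)+o_p(d)
\end{equation}
uniformly in $T\ge0$. The values of $\mathcal I$ in Lemma \ref{benchmark} show that $(\kappa^*)^{2k}=M_k(\E[D^2])^k/(4^{2k}\mathcal I)$. Since $\omega^{2k}=n^{k-1}d$, the definition of $T$ gives
\begin{equation}\label{cost}
\mathcal I\tau^2=d\,(\kappa/\kappa^*)^{2k}M_kT^{-2k}.
\end{equation}

\underline{(a)}. By \eqref{cost}, $d\Psi(T)\le(\kappa^*/\kappa)^{2k}\mathcal I\tau^2$. Combining this with \eqref{expand}, \eqref{lasso} and \eqref{gain}, we obtain
\begin{equation}\label{negative}
\ell_n^*(\theta,\gamma)\le-c\tau^2+o_p(d),
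\end{equation}
uniformly on the region in either case of Lemma \ref{expansion}. (For $\lambda=0$ this is immediate.) Note that $\tau^2=d(\lambda/\lambda_*)^{2k}$.

Suppose first that $d\le L^{50}$. By Lemma \ref{localize}(b), $\hat\rho\le CL^{50}$ w.p.a.1. By Lemma \ref{convert}(b), the maximizer then lies in $\mathcal T_A(J)$ for some fixed $J$. Thus \eqref{basic} and \eqref{negative} give $\hat\lambda=o_p(\lambda_*)$, and Lemma \ref{zero}(b) gives $\hat\gamma^*=0$ w.p.a.1.

Suppose next that $d>L^{50}$. We rule out the event $\mathcal B:=\{\hat\rho\le Cd,\ \hat\lambda\ge c\lambda_*\}$ of Lemma \ref{localize}(b). Consider the sets
\[
\{|D|\ge c,\ |Z'e|\ge1,\ D(Z'e)(U'\Delta)\ge0\},
\]
indexed by $\Delta$ and by unit vectors $e$. For small $c$, their probabilities are bounded away from zero, by the symmetry of $Z'e$. They are Boolean combinations of a bounded number of half-spaces, so they form a class of VC dimension $O(d)=o(n)$. Hence, w.p.a.1, each of them contains at least $cn$ observations.

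Taking $e=\gamma/\|\gamma\|$, we have $|u_i+a_ih_i|\ge|a_ih_i|\ge c\lambda(1\wedge\|\gamma\|)$ for these observations. Therefore $K\ge cn\lambda^2(1\wedge\|\gamma\|^2)$ for all $(\theta,\gamma)$. Since $d/(n\lambda_*^2)\to0$, on $\mathcal B$ this forces $n\hat\lambda^2\|\hat\gamma^*\|^2\le Cd$. As $\|\bZ\|_{\op}\le C\sqrt n$ w.p.a.1, it follows that $\sum_i\hat a_i^2\hat h_i^2\le Cd$. Lemma \ref{convert}(a) now places the maximizer in $\mathcal T_B(M)$ for a fixed $M$. But $\hat\tau^2\ge cd$ on $\mathcal B$, so \eqref{basic} and \eqref{negative} imply $\PP(\mathcal B)\to0$. Hence $\hat\rho\le CL$ w.p.a.1, and Lemma \ref{zero}(a) gives $\hat\gamma^*=0$ w.p.a.1.

In both cases, Lemma \ref{benchmark} supplies the limit law.

\underline{(b)}. Since $\sup\ell_n^*$ is nonincreasing in $p$, we may assume that $\kappa\in(0,\kappa^*)$ is fixed. Choose $\lambda\asymp\lambda_*$ so that $T$ attains the maximum defining $M_k$. Take $\Delta=0$, $V=1$ and $b_j=\sgn(\xi_j)(|\xi_j|-T)_+$. For large $M$ this point lies in $\mathcal T_B(M)$ w.p.a.1. If $d\le L$, it also lies in $\mathcal T_A(1)$ w.p.a.1. By \eqref{expand}, \eqref{lasso}, \eqref{gain} and \eqref{cost},
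\[
2\ell_n^*(\theta,\gamma)=d\,\Psi(T)\{1-(\kappa/\kappa^*)^{2k}\}+o_p(d).
\]
The claim follows from \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{power}]
Write $D\delta=U'\eta+\tilde D$ with $\E[U\tilde D]=0$. Put $\bar\eta:=(\alpha_0',\beta_0)'+\lambda_n\eta$ and $y:=Y-U'\bar\eta=\ve+\lambda_n\tilde D$. Then $\sum_iU_iy_i=O_p(\sqrt n)$ and $n^{-1}\sum_iy_i^2=1+O_p(n^{-1/2}+\lambda_n^2)$. The formula for the least squares fit therefore gives
\[
l_n(\hat\theta_0,0)-\sum_i\log\phi_1(y_i)\le O_p(1+n\lambda_n^4)=o_p(n\lambda_n^2).
\]

Choose $j$ with $\E[\tilde DDZ_{(j)}]\ge c_2>0$, changing the sign of $Z_{(j)}$ if necessary. For a small fixed $\epsilon>0$, consider the point
\[
(\alpha',\beta+\lambda/2)'=\bar\eta,\qquad V=1,\qquad \lambda^{k_0}=\epsilon\lambda_n,\qquad \gamma_j=4\epsilon\lambda_n/\lambda,
\]
with all other coordinates of $\gamma$ zero. Then $aw=\epsilon\lambda_nDZ_{(j)}$, and both $\lambda$ and $\gamma_j$ tend to zero. The log-density at this point, minus $\log\phi_1(y)$, is $q(y):=q_0(y)+G(w,sy)$. Here $q_0$ is defined in the proof of Lemma \ref{benchmark}, and it is even in $y$.

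That proof and the identity $\E G(w,s\ve)=\frac12\E\log(1-h^2\tanh^2(s\ve))$ give $\E q(\ve)\ge-C\epsilon^2\lambda_n^2$. Since $q_0'$ is odd,
\[
\E[\tilde Dq'(\ve)]=\E[\tilde Ds\{\tanh(w+s\ve)-\tanh(s\ve)\}]=\epsilon\lambda_n\E[\tilde DDZ_{(j)}]+o(\lambda_n).
\]
Also $q''(y)=1-\sigma^{-2}+s^2\cosh^{-2}(w+sy)=O(\lambda^2)$ uniformly. Taylor's theorem yields
\[
\E q(y)\ge\lambda_n^2(c_2\epsilon-C\epsilon^2+o(1)).
\]
The bound on $q_0$ in the proof of Lemma \ref{benchmark} and $|G|\le|wx|$ give $\E q(y)^2=O(\lambda_n^2)$. By Chebyshev's inequality, $\sum_iq(y_i)\ge cn\lambda_n^2$ w.p.a.1. Finally, $p\|\gamma\|_1=O(p\lambda_n^{1-1/k_0})=o(n\lambda_n^2)$. Hence $SLRT\ge cn\lambda_n^2$ w.p.a.1.
\end{proof}

\section{Auxiliary results}

Assumptions \ref{par} and \ref{cov} and the null hypothesis hold throughout. Both $\ell_n$ and $K$ depend on $\gamma$ only through $w$, so we also write $\ell_n(\theta;w)$ and $K(\theta;w)$ for an arbitrary $w\in\mathbb R^n$. The first lemma shows that the likelihood pays a price proportional to $K$.

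\begin{lemma}\label{hellinger}
There are $c>0$ and events $\mathcal A_n$ with $\PP(\mathcal A_n)\to1$ such that, for every fixed $\theta$ and every $w$ in which $w_i$ is a fixed function of $Z_i$,
\[
\E\big[1_{\mathcal A_n}\exp\{\ell_n(\theta;w)/2+cK(\theta;w)\}\big]\le1.
\]
\end{lemma}

\begin{proof}
Let $f_i$ be the fitted conditional density of $\ve_i$. It is the density of $u_i\pm a_i+\sigma N$, where the sign is independent of $N$ and has mean $h_i$. Put $H_i^2:=\int(\sqrt{f_i}-\sqrt{\phi_1})^2\le2$. We claim that
\begin{equation}\label{pointwise}
\{1\wedge(u_i+a_ih_i)^2\}+(\sigma^2+a_i^2v_i-1)^2+a_i^8v_i^2\le CH_i^2 .
\end{equation}
If $|u_i|$ exceeds a large constant, then $H_i\ge c$ and the left side is bounded. Otherwise, the Cauchy--Schwarz inequality shows that the first four moments of $f_i$ and $\phi_1$ differ by at most $CH_i$. So do their first four cumulants. Those of $f_i$ are
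\[
u_i+a_ih_i,\qquad \sigma^2+a_i^2v_i,\qquad \kappa_3=-2a_i^3h_iv_i,\qquad \kappa_4=-2a_i^4v_i(1-3h_i^2).
\]
Since $2a_i^4v_i=-\kappa_4-3a_ih_i\kappa_3$, the claim follows.

Next,
\[
\E[e^{\ell_n/2}\mid W_1,\dots,W_n]=\prod_i(1-H_i^2/2)\le e^{-\sum_iH_i^2/2}.
\]
With \eqref{pointwise}, this proves the lemma for $k=4$. For $k=2$ we must also account for $\sum_ia_i^4v_i^2$.

If $\PP(D=0)>0$, let $\mathcal A_n$ be the event that at least $n\PP(D=0)/2$ of the $D_i$ vanish. On $\mathcal A_n$, \eqref{pointwise} gives $n(\sigma^2-1)^2\le C\sum_iH_i^2$, and then $\sum_ia_i^4v_i^2\le C\sum_iH_i^2$.

If instead $\Var(D^2\mid Z)\ge c$, the second term of \eqref{pointwise} gives $\E[H_i^2\mid Z_i]\ge c\lambda^4v_i^2\ge ca_i^4v_i^2$. Since $e^{-r}\le1-r/2$ on $[0,1]$, we have $\E[e^{-H_i^2/4}\mid Z_i]\le e^{-\E[H_i^2\mid Z_i]/8}$. Therefore
\[
\E\exp\Big\{\frac{\ell_n}2+\frac14\sum_iH_i^2+\frac18\sum_i\E[H_i^2\mid Z_i]\Big\}\le1,
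\]
which finishes the proof.
\end{proof}

The next lemma treats the model with $\gamma=0$. Define
\[
(\dot q_\lambda,\ \mathcal I):=\begin{cases}\big((D^2-\E[D^2])(\ve^2-1)/8,\ \ \Var(D^2)/32\big),&k_0=2,\\[2pt] \big(-D^4(\ve^4-6\ve^2+3)/192,\ \ D^8/1536\big),&k_0=4,\end{cases}
\]
so that $\mathcal I=\E[\dot q_\lambda^2]>0$. Let $S=(S_\Delta',S_V,S_\lambda)':=n^{-1/2}\sum_i(U_i'\ve_i,(\ve_i^2-1)/2,\dot q_{\lambda,i})'$. Its covariance matrix is $\mathcal J:=\mathrm{diag}(\E[UU'],1/2,\mathcal I)$. Put $\psi:=(\Delta',V-1,\lambda)'$.

\begin{lemma}\label{benchmark}
For each sufficiently small $r>0$, possibly depending on $n$, there is a random variable $R_n\ge0$ with $\E R_n\le Cr$ such that
\[
|\ell_n(\theta,0)-S't+t'\mathcal Jt/2|\le R_n\|t\|+Cr\|t\|^2\qquad\text{whenever }\|\psi\|\le r.
\]
Moreover, $2\ell_n(\hat\theta_0,0)=S_\Delta'\E[UU']^{-1}S_\Delta+2S_V^2+o_p(1)$ and $LRT_0=(S_\lambda)_+^2/\mathcal I+o_p(1)\to_dN_+^2$.
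\end{lemma}

\begin{proof}
Let $q_0(y):=\log[\{\phi_\sigma(y-u-a)+\phi_\sigma(y-u+a)\}/\{2\phi_1(y)\}]$ and $F:=1+|y|+\|U\|$. As a function of $\psi$, $q_0$ is smooth and even in $\lambda$. Its derivatives of order $j\le5$ in $\psi$, and their first derivatives in $y$, are bounded by $CF^{j\vee2}$. By the heat equation, $\partial_\lambda^2q_0$ at $\lambda=0$ is a multiple of $D^2-\E[D^2]$. Hence $\partial_\lambda^jq_0=0$ at $\lambda=0$ for $1\le j<k_0$ and all $(\Delta,V)$, and
\[
\frac{\partial q_0}{\partial(\lambda^{k_0})}=\frac1{k_0(k_0-2)!}\int_0^1(1-z)^{k_0-2}\,(\partial_\lambda^{k_0}q_0)\big|_{(\Delta,V,z\lambda)}\,dz .
\]
So the score $\dot q_\vartheta$ with respect to $\vartheta:=t/\sqrt n$ is bounded by $CF^4$, is $CF^5$-Lipschitz in $\psi$, and has $y$-derivative bounded by $CF^4$. In particular, $|q_0|\le C\|\vartheta\|F^4$. At $\vartheta=0$ and $y=\ve$, the score is the summand of $S$. For $k_0=4$, this follows because the fourth cumulant of the fitted density is $-\lambda^4D^4/8$.

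Let $\mathbb G_n$ be the empirical process, and put $R_n:=\sup_{\|\psi\|\le r}\|\mathbb G_n(\dot q_\vartheta-\dot q_{\vartheta=0})\|$. Since $\E F^{10}<\infty$, the maximal inequality for Lipschitz parametric classes gives $\E R_n\le Cr$ (van der Vaart, 1998, Example 19.7 and Corollary 19.35).

Let $\E_\vartheta$ denote expectation under the fitted model. From $\E_\vartheta\dot q_\vartheta=0$ we get
\[
\E\dot q_\vartheta=-\int_0^1\E_{z\vartheta}[\dot q_\vartheta\dot q_{z\vartheta}']\,\vartheta\,dz=-(\mathcal J+O(r))\vartheta .
\]
For the last step, represent $y$ under $\E_{z\vartheta}$ as $u\pm a+\sigma\ve$. This is within $Cr(1+|\ve|+\|U\|)$ of $\ve$, and the Lipschitz bounds apply. Integrating the score along the segment from $0$ to $\vartheta$ proves the first claim. It also shows that $|\E q_0(\ve)|\le C\|\vartheta\|^2$.

The maximizers of $\ell_n(\cdot,0)$ with and without the constraint $\lambda=0$ are consistent. This follows from the uniform law of large numbers, since \eqref{pointwise} with $w=0$ gives identification. The first claim then yields $t=O_p(1)$ for both. Maximizing the quadratic over $\tau=0$ and over $\tau\ge0$ proves the remaining claims.
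\end{proof}

Lemma \ref{localize} is the main step. It is where the order $\omega$ arises.

\begin{lemma}\label{localize}
(a) If $\log d\le n$ and $p\ge C^*\omega$ with $C^*$ large enough, then $\hat\rho\le CL$ w.p.a.1.

(b) Let $d\le n$ and $p\ge c_0\omega$ for some $c_0>0$. Then, w.p.a.1, either $\hat\rho\le CL$, or both $\hat\rho\le Cd$ and $\hat\lambda\ge c\lambda_*$. Here $c$ and $C$ may depend on $c_0$.
\end{lemma}

\begin{proof}
\underline{(i) A union bound}. For $m\in\{1,\dots,n\}$, let $b:=\log(1+d/m)$ and $\nu:=8b/p$. For $\gamma^1,\gamma^2\in\nu\mathbb Z^d$, put $w^l_i:=Z_i'\gamma^l/2$ for $l=1,2$, and
\[
\bar w_i:=\frac{w_i^1+w_i^2}2,\qquad \tilde w_i:=\bar w_i+\Big(\frac{w_i^1-w_i^2}2\Big)^2\tanh\bar w_i .
\]
The second term of $\tilde w_i$ is the bias correction. We have
\[
\sum_{\gamma^1\in\nu\mathbb Z^d}e^{-p\|\gamma^1\|_1/8}=\Big(1+\frac2{e^b-1}\Big)^d\le e^{2m}.
\]
Apply Lemma \ref{hellinger} and Markov's inequality, and sum with these weights over $\gamma^1$ and $\gamma^2$, over $m$, and over a $1/n$-net of values of $\theta$. We find that, w.p.a.1, for all $(m,\gamma^1,\gamma^2,\theta)$,
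\begin{equation}\label{union}
\ell_n(\theta;\tilde w)+2cK(\theta;\tilde w)\le\frac p4(\|\gamma^1\|_1+\|\gamma^2\|_1)+8m+CL .
\end{equation}
The passage from the net to all $\theta$ is valid because $\ell_n$ and $K$ are Lipschitz in $\theta$, uniformly in $w$, with constant $C\sum_i(1+|\ve_i|+\|U_i\|)^2\le Cn$.

\underline{(ii) Rounding}. Fix the data, evaluate everything at the maximizer, and drop the hats. We may assume $\rho\ge C_1L$ for a large constant $C_1$. Take $m:=\lceil\epsilon_0\rho\rceil$, where the constant $\epsilon_0$ is small enough that $m\le n$.

Round each $\gamma_j$ independently and without bias to one of its two neighbors in $\nu\mathbb Z$. Let $\gamma^1,\gamma^2$ be two independent such roundings, and let $\bar\E$ be expectation over them. Then
\begin{equation}\label{round}
\bar\E\|\gamma^l\|_1=\|\gamma\|_1,\qquad|\gamma_j^l-\gamma_j|\le\nu,\qquad\bar\E(\gamma_j^l-\gamma_j)^2\le\nu|\gamma_j| .
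\end{equation}
Fix $i$ and suppress it. Put $e_1:=\bar w-w$, $e_2:=(w^1-w^2)/2$ and $y:=|e_1|+|e_2|=\max_l|w^l-w|$. Note that $\bar\E e_1=0$ and $\bar\E e_1^2=\bar\E e_2^2$.

Let $\Phi:=G(\cdot,x)$ and $g:=\Phi'(w)$. We have $|\Phi'|\le2\wedge|x|$ and
\[
\Phi''(r)=-\Phi'(r)\{\tanh(r+x)+\tanh r\}.
\]
It follows that $\Phi''(w)=-g(2h+g)$ and $|\Phi'''(r)|\le6|\Phi'(r)|\le6e^{2|r-w|}|g|$. If $y\le1$, then $\tilde w-w=e_1+he_2^2+O(y^3)$, and Taylor's theorem gives
\[
\Phi(\tilde w)-\Phi(w)-ge_1-gh(e_2^2-e_1^2)=-g^2e_1^2/2+O(|g|y^3).
\]
If $y>1$, the left side is $O((1\wedge|x|)y^2)$. The terms $ge_1$ and $gh(e_2^2-e_1^2)$ have mean zero under $\bar\E$.

Next, $\sqrt{K_i}$ is $C|a|$-Lipschitz in $h$. Hence $K_i(\tilde w)\ge K_i(w)/2-Ca^2(\tanh\tilde w-h)^2$. Here $|\tanh\tilde w-h|$ is at most $Cvy$ if $y\le1$, and at most $2$ always.

Define $\Gamma_i:=|g_i|+|a_i|v_i$ and $\Lambda_i:=1\wedge(|x_i|+|a_i|)$, so that $\Gamma_i\le C\Lambda_i\le C$. All of the above errors are bounded by a multiple of
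\[
\mathcal E_i:=\Gamma_i^2y_i^2+\Gamma_iy_i^31\{y_i\le1\}+\Lambda_iy_i^21\{y_i>1\}.
\]
Taking $\bar\E$ in \eqref{union} yields
\[
\ell_n(\theta,\gamma)+cK\le\frac p2\|\gamma\|_1+8m+CL+C\sum_i\bar\E\mathcal E_i .
\]
By \eqref{basic}, $\ell_n(\theta,\gamma)\ge p\|\gamma\|_1$. For $\epsilon_0$ small and $C_1$ large, we conclude that
\begin{equation}\label{master}
\rho\le C\sum_i\bar\E\mathcal E_i,\qquad\text{where}\quad \mathcal E_i\le C\min\{y_i^2,\ \Gamma_i^2y_i^2+y_i^4,\ \Lambda_i^2y_i^2+\Lambda_iy_i^3\}.
\end{equation}

\underline{(iii) The case $d>n^2$}. By \eqref{round}, $\bar\E y_i^2\le C\nu\sum_j|\gamma_j|Z_{ij}^2$. Since $\log d\le n$ and $\|\gamma\|_1\le\rho/p$, the first bound in \eqref{master} gives $\rho\le Cnb\rho/p^2$. Thus $p^2\le Cn\log(1+d)\le C\omega^2$, which is impossible for large $C^*$.

\underline{(iv) The case $d\le n^2$}. By \eqref{round}, independence of the coordinates and the Cauchy--Schwarz inequality,
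\[
\bar\E y_i^4\le C(\nu^2\|\gamma\|_1+\nu^3)\sum_j|\gamma_j|Z_{ij}^4 .
\]
Here $\nu\le CL/p\le C\rho/p$. For any fixed $C'$, \eqref{design} gives $\max_j\sum_ie^{C'|\ve_i|}Z_{ij}^4\le Cn$ w.p.a.1. Hence
\begin{equation}\label{fourth}
\sum_ie^{C'|\ve_i|}\,\bar\E y_i^4\le Cn(b\rho/p^2)^2 .
\end{equation}

Put $\bar\Gamma_i:=|a_i|v_i+1\{|u_i|>1+|a_i|\}$. We have $|g|\le2$ and
\[
|g|=\frac{|\sinh x|}{\cosh(w+x)\cosh w}\le|x|e^{2|x|}v ,
\]
so $\Gamma_i\le C\bar\Gamma_ie^{C|\ve_i|}$. Also $\bar\Gamma_i^{2k}\le CK_i$, which gives $\|\bar\Gamma\|_{n,4}^2\le\|\bar\Gamma\|_{n,2k}^2\le C(\rho/n)^{1/k}$.

Let $Q:=n(\rho/n)^{1/k}b/p^2$. The Cauchy--Schwarz inequality and \eqref{fourth} give $\sum_i\Gamma_i^2\bar\E y_i^2\le C\rho Q$. Since $\rho\le Cn$ and $k\ge2$, \eqref{fourth} also gives $\sum_i\bar\E y_i^4\le C\rho Q^2$. The second bound in \eqref{master} therefore forces $Q\ge c$. As $b\le\epsilon_0^{-1}\log(1+d/\rho)$, we obtain
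\begin{equation}\label{key}
p^2\le Cn(\rho/n)^{1/k}\log(1+d/\rho).
\end{equation}
The right side is at most $C\omega^2$ for all $\rho\le Cn$. For $d\le n$, this follows from $\log(1+r)\le kr^{1/k}$. For $d>n$, it follows from $\log(1+d/\rho)\le\log(1+d/n)+\log(1+n/\rho)$. This proves (a).

In (b), \eqref{key} gives $c\le(\rho/d)^{1/k}\log(1+d/\rho)$. Hence $cd\le\rho\le Cd$ and $b\le C$. We now use the third bound in \eqref{master}, together with $\|\Lambda\|_{n,4}\le C\lambda$, \eqref{fourth} and H\"older's inequality:
\[
\rho\le Cn\Big(\frac{\lambda^2\rho}{p^2}+\frac{\lambda\rho^{3/2}}{p^3}\Big)\le C\rho\Big(\frac{\lambda^2}{\lambda_*^2}+\frac\lambda{\lambda_*}\lambda_*^{k-2}\Big).
\]
Since $\lambda_*\le1$, it follows that $\lambda\ge c\lambda_*$.
\end{proof}

The next lemma converts bounds on $\rho$ into bounds on the parameters. Put $\bar\lambda:=n^{1/(2k)}\lambda$ and $\omega_1:=n^{1/2-1/(2k)}$.

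\begin{lemma}\label{convert}
W.p.a.1, the following hold for all $(\theta,\gamma)$.

(a) $\|t\|^2+\bar\lambda^{2k}\le C(K+\sum_ia_i^2h_i^2)$.

(b) If $p\ge c_0\omega$, then $\omega_1(\|\gamma\|_1+\|w\|_{n,4})\le Cp\|\gamma\|_1$, $\bar\lambda\le C(1+\rho)$ and $\|t\|\le C(1+\rho)^2$.
\end{lemma}

\begin{proof}
Since $v_i+h_i^2=1$, each of the sums $\sum_i(1\wedge u_i^2)$, $\sum_i(\sigma^2+a_i^2-1)^2$ and $\sum_ia_i^{2k}$ is at most $C(K+\sum_ia_i^2h_i^2)$. The first sum is at least $cn\|\Delta\|^2$. To see this, keep only the observations with $\|U_i\|\le M$, where $M$ makes $\E[UU'1\{\|U\|\le M\}]$ positive definite. The second sum is at least $cn\{(V-1)^2+\lambda^4\Var(D^2)\}$, and the third is at least $cn\lambda^{2k}$. This proves (a).

By \eqref{design}, $\omega\ge c\,\omega_1(1+\max_j\|\bZ_j\|_{n,4})$, which gives the first claim in (b). Hence $\sum_ia_i^2h_i^2\le C\bar\lambda^2\rho^2$, and (a) becomes $\|t\|^2+\bar\lambda^{2k}\le C(\rho+\bar\lambda^2\rho^2)$. The other two claims follow because $k\ge2$.
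\end{proof}

Lemma \ref{expansion} makes the lasso heuristic of Section 2 rigorous. For fixed $J,M>0$, define
\begin{align*}
\mathcal T_A(J)&:=\{(\theta,\gamma):\ \|t\|\le L^J,\ \bar\lambda\le L^J,\ \|\gamma\|\le L^J/\omega_1\},\\
\mathcal T_B(M)&:=\{(\theta,\gamma):\ \|t\|\le M\sqrt d,\ \|\gamma\|\le M\sqrt{d/n}/\lambda_*\}.
\end{align*}

\begin{lemma}\label{expansion}
Let $\mu:=\bU\Delta+\lambda\tilde\bZ\gamma/4$, and write
\begin{equation}\label{expand}
\ell_n(\theta,\gamma)=\ve'\mu-\tfrac12\|\mu\|^2+S_Vt_V-\tfrac14t_V^2+S_\lambda\tau-\tfrac12\mathcal I\tau^2+\mathrm{Rem}(\theta,\gamma).
\end{equation}

(A) If $d\le L^J$, then $\sup_{\mathcal T_A(J)}|\mathrm{Rem}|=o_p(1)$.

(B) If Assumption \ref{gauss} holds and $L\le d=o(n)$, then $\sup_{\mathcal T_B(M)}|\mathrm{Rem}|=o_p(d)$.

Furthermore, suppose that Assumption \ref{gauss} holds and $d=o(n)$. Put
\[
\xi:=\frac{\tilde\bZ'\ve}{\sqrt{n\E[D^2]}},\qquad b:=\frac{\lambda\sqrt{n\E[D^2]}}4\,\gamma,\qquad T:=\frac{4p}{\lambda\sqrt{n\E[D^2]}} .
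\]
Then, uniformly over parameters with $\lambda>0$,
\begin{equation}\label{lasso}
\ve'\mu-\tfrac12\|\mu\|^2-p\|\gamma\|_1=S_\Delta't_\Delta+\xi'b-T\|b\|_1-\tfrac12(1+o_p(1))\big(t_\Delta'\E[UU']t_\Delta+\|b\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
On both regions $\|\psi\|\to0$ uniformly, and in case (A) the rate is polynomial in $n$. Also $\|u\|^2-t_\Delta'\E[UU']t_\Delta=O_p(n^{-1/2})\|t\|^2$. By \eqref{G} and Lemma \ref{benchmark}, it therefore suffices to bound $\sum_i\mathcal R_i$, where
\[
\mathcal R_i:=G(w_i,x_i)-a_iw_i(\ve_i-u_i)+a_i^2w_i^2/2 .
\]
All suprema below are over the relevant region, and $\E_\ve$ is expectation given $W_1,\dots,W_n$. Let $B\ge1$ be a deterministic bound, valid w.p.a.1, for $(\sup\lambda)(\sup\|\gamma\|)\|\bZ\|_{\op}+\sup\|u\|$. We may take $B$ to be a power of $L$ in (A), and $B=C\sqrt d$ in (B). Define
\[
\chi_i:=1\wedge\{w_i^2+\lambda^2(1+\ve_i^2+u_i^2)+|\sigma^2-1|\},\qquad e_n:=\sup\Big(\lambda^2\sum_iw_i^2\chi_i^2\Big)^{1/2}\le B .
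\]
Since $|\tanh(w+x)-\tanh x-w|\le|w|\{1\wedge(|w|+|x|)^2\}$, the derivative
\[
A_i:=\partial\mathcal R_i/\partial\ve_i=-\partial\mathcal R_i/\partial u_i=s_i\{\tanh(w_i+x_i)-\tanh x_i\}-a_iw_i
\]
satisfies $|A_i|\le C\lambda|w_i|\chi_i$.

\underline{(i) The mean}. At $u_i=0$, the symmetry of $\ve_i$ gives
\[
\E_\ve G(w_i,x_i)=\tfrac12\E_\ve\log(1-h_i^2\tanh^2(s_i\ve_i))=-\tfrac12h_i^2s_i^2+O(h_i^2s_i^4).
\]
Integrating the bound on $A_i$ with respect to $u_i$, we get $|\E_\ve\mathcal R_i|\le C(\lambda^2w_i^2+\lambda|w_iu_i|)\chi_i$ for every value of $\ve_i$. Thus $\sup|\sum_i\E_\ve\mathcal R_i|\le CB\,\E_\ve e_n$.

\underline{(ii) The fluctuation}. The Maurey--Pisier inequality (Pisier, 1986, Theorem 2.2) states that, for a family of smooth functions $F$ of a standard Gaussian vector $\ve$,
\[
\E\sup_F|F(\ve)-\E F(\ve)|\le\frac\pi2\,\E\sup_F|\zeta'\nabla F(\ve)| ,
\]
where $\zeta$ is an independent copy of $\ve$. We apply it to $F=\sum_i\mathcal R_i$, whose gradient is $A=(A_i)_{i\le n}$.

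Given $\ve$, the set of vectors $A$ contains $0$ and has radius at most $Ce_n$. The vector $A$ is $C\lambda\|\bZ\|_{\op}$-Lipschitz in $\gamma$. It is $B'$-Lipschitz in $\theta$, with $B':=C(\sqrt n+\|\ve\|+\|\bU\|_{\op}+\|\bZ\|_{\op})$. The metric entropy of the set at scale $r$ is thus at most $d\log(1+CB/r)+C\log(1+B'/r)$. Dudley's entropy integral and $\log(1+z)\le z$ give
\[
\E_\zeta\sup|\zeta'A|\le C\sqrt{e_nB}\,\sqrt{d+\log(1+B')} .
\]
Taking $\E_\ve$ and adding (i), we obtain w.p.a.1
\begin{equation}\label{rem}
\E_\ve\sup\Big|\sum_i\mathcal R_i\Big|\le C\sqrt{(d+L)B\,\E_\ve e_n}+CB\,\E_\ve e_n .
\end{equation}

\underline{(iii) The size of $e_n$}. In case (A), $\max_i|w_i|$, $\lambda$ and $|\sigma^2-1|$ are at most $n^{-c}$, and $\max_i|u_i|\le B$. Also $\E\max_i\ve_i^2\le CL$. Hence $\E_\ve e_n\le n^{-c}$, and the right side of \eqref{rem} tends to zero.

In case (B), $\sup n^{-1}\sum_i\chi_i\to_p0$. Fix $\epsilon\in(0,1)$. W.p.a.1, at every parameter value at most $\epsilon n$ indices have $\chi_i>\epsilon$. For a fixed set $I$ of rows, the submatrix $\bZ_{I,\cdot}$ satisfies $\PP(\|\bZ_{I,\cdot}\|_{\op}>\sqrt{|I|}+\sqrt d+r)\le e^{-r^2/2}$. A union bound gives $\max_{|I|\le\epsilon n}\|\bZ_{I,\cdot}\|_{\op}^2\le Cn\epsilon\log(e/\epsilon)$ w.p.a.1. Therefore $e_n^2\le Cd\,\epsilon\log(e/\epsilon)$ w.p.a.1. Since $\epsilon$ is arbitrary and $e_n\le C\sqrt d$, we get $\E_\ve e_n=o_p(\sqrt d)$. The right side of \eqref{rem} is then $o_p(d)$. Markov's inequality proves (A) and (B).

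Finally, under Assumption \ref{gauss} the rows of $\tilde\bZ$ are i.i.d.\ sub-Gaussian vectors with covariance $\E[D^2]I_d$. For $d=o(n)$, this gives $\|n^{-1}\tilde\bZ'\tilde\bZ-\E[D^2]I_d\|_{\op}\to_p0$ (Vershynin, 2018, Theorem 4.6.1). Also $\|n^{-1}\bU'\tilde\bZ\|_{\op}=O_p(\sqrt{d/n})$. These two facts give \eqref{lasso}.
\end{proof}

The last lemma passes from localization to the exact equality $\hat\gamma^*=0$.

\begin{lemma}\label{zero}
Let $p\ge c_0\omega$ and $d\vee(p/\omega)\to\infty$. Then $\hat\gamma^*=0$ w.p.a.1 in each of the following cases.

(a) $d>L^{50}$, and $\hat\rho\le CL$ w.p.a.1.

(b) $d\le L^{50}$, and $\hat\rho\le CL^{50}$ w.p.a.1. In addition, either $p\ge C^*\omega$ with $C^*$ large enough, or $d\to\infty$ and $\hat\lambda=o_p(\lambda_*)$.
\end{lemma}

\begin{proof}
By the first-order condition, it suffices to show that $\|\nabla_\gamma\ell_n\|_\infty=o_p(p)$ at the maximizer. We have $\partial\ell_n/\partial\gamma_j=\frac12\sum_iZ_{ij}g_i$, where
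\[
g_i=\tanh(w_i+x_i)-\tanh w_i=\tanh x_i-\tanh w_i\tanh x_i\tanh(w_i+x_i).
\]
It follows that
\[
|g_i-s_i\ve_i+(s_i\ve_i)^3/3|\le C\big(\lambda^5|\ve_i|^5+\lambda|u_i|+w_i^2|x_i|+|w_i|x_i^2\big).
\]
Let $l\in\{1,3\}$. Given $\ve$, the sum $\sum_iZ_{ij}D_i^l\ve_i^l$ has mean $\E[Z_{(j)}D^l]\sum_i\ve_i^l$ and is sub-Gaussian with variance factor $C\sum_i\ve_i^{2l}$. Its maximal absolute value over $j$ is therefore $O_p(\sqrt{n\log(2d)})$. For the remainder, use H\"older's inequality with $\|x\|_{n,4}\le C\lambda$ and $\max_j\|\bZ_j\|_{n,4}\le C\sqrt{\log(2d)}$. Uniformly in $(\theta,\gamma)$, we obtain
\begin{align}
\|\nabla_\gamma\ell_n\|_\infty&\le O_p(1)\,\lambda\sqrt{n\log(2d)}\,\big\{1+\sqrt n(\lambda^4+\|\Delta\|+\|w\|_{n,4}^2+\lambda\|w\|_{n,4})\big\}\notag\\
&\le O_p(1)\,\omega_1\sqrt{\log(2d)}\;\bar\lambda\big\{1+\bar\lambda^4+\|t\|+(p\|\gamma\|_1)^2\big\},\label{gradient}
\end{align}
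where the second line uses Lemma \ref{convert}(b).

\underline{(a)}. By Lemma \ref{convert}(b), the bound \eqref{gradient} is $O_p(\omega_1\sqrt{\log(2d)}\,L^5)$ at the maximizer. This is $o_p(p)$, because
\[
\frac{p}{\omega_1\sqrt{\log(2d)}}\ge\frac{c\,(d\wedge n)^{1/8}}{\sqrt L}\gg L^5 .
\]

\underline{(b)}. Now $p/(\omega_1\sqrt{\log(2d)})\ge(p/\omega)\,d^{1/8}/\sqrt{\log(2d)}\to\infty$. By \eqref{gradient}, it suffices to show that $\bar\lambda$, $t$ and $p\|\gamma\|_1$ are $O_p(1)$ at the maximizer. By Lemma \ref{convert}(b), the maximizer lies in some $\mathcal T_A(J)$ w.p.a.1, so \eqref{expand} applies with an $o_p(1)$ remainder.

Let $\Pi$ be the orthogonal projection onto the column space of $\bU$. For $j\ge0$, put
\[
\lambda_{(j)}:=(2^j/n)^{1/(2k)},\qquad \mathcal K_j:=\{z\in\mathbb R^n:\ \|\tilde\bZ'(I-\Pi)z\|_\infty\le2p/\lambda_{(j)}\}.
\]
Let $z$ be the point of $\mathcal K_j$ nearest to $\ve$, and write $\ve=\Pi\ve+(I-\Pi)(\ve-z)+(I-\Pi)z$. For $\lambda\le\lambda_{(j)}$, this gives
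\begin{equation}\label{dual}
\ve'\mu\le\tfrac14\|\mu\|^2+2\|\Pi\ve\|^2+2\dist^2(\ve,\mathcal K_j)+\tfrac p2\|\gamma\|_1 .
\end{equation}

We use two facts about Gaussian measure. The measure of an intersection of symmetric slabs is at least the product of their measures (\v{S}id\'ak, 1967). For any Borel set $\mathcal K$, $\E\exp\{\dist^2(\ve,\mathcal K)/4\}\le1/\PP(\ve\in\mathcal K)$ (Maurey, 1991). Let $\varphi(T):=-\log\PP(|N|\le T)$. The columns of $(I-\Pi)\tilde\bZ$ have norm at most $C\sqrt n$. Hence, with $T_j:=c(p/\omega)\lambda_*/\lambda_{(j)}$,
\[
\log\E_\ve\exp\{\dist^2(\ve,\mathcal K_j)/4\}\le d\,\varphi(T_j)=2^j\Big(\frac\omega{cp}\Big)^{2k}T_j^{2k}\varphi(T_j).
\]
The function $T^{2k}\varphi(T)$ is bounded and tends to zero as $T\to\infty$. Put $\epsilon:=\mathcal I/16$. If $p\ge C^*\omega$ with $C^*$ large, the right side is at most $\epsilon2^j/8$ for all $j$. In the other case, the same holds for all $j$ with $\lambda_{(j)}\le c'\lambda_*$, where $c'$ is a small constant. Markov's inequality and a union bound over these $j$ show that
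\[
\dist^2(\ve,\mathcal K_j)\le\epsilon2^j+O_p(1)
\]
for all of them simultaneously.

In both cases, the least $j\ge0$ with $\hat\lambda\le\lambda_{(j)}$ is among these indices w.p.a.1. It satisfies $2^j\le1+2n\hat\lambda^{2k}\le1+2\hat\tau^2$. Substituting \eqref{dual} into \eqref{expand}, and using \eqref{basic} and $\|\Pi\ve\|=O_p(1)$, we get
\[
\tfrac14\|\hat\mu\|^2+\tfrac18\hat t_V^2+\tfrac18\mathcal I\hat\tau^2+\tfrac p2\|\hat\gamma^*\|_1=O_p(1).
\]
In particular, $n\hat\lambda^{2k}=O_p(1)$. Finally, Lemma \ref{convert}(b) gives $\|\bU\hat\Delta\|\le\|\hat\mu\|+C\sqrt n\,\hat\lambda\|\hat w\|_{n,4}=O_p(1)$. Hence $\hat t=O_p(1)$, as required.
\end{proof}

\end{document}
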